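# A short proof of log-Hölder continuity of the density of states for Schrödinger operators with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Tsang, extending work of Bourgain and Klein, proved that the density of states of a Schrödinger operator with a singular potential is log-Hölder continuous in dimensions $d\le 3$. We give a short, self-contained proof based on a sine expansion and two integrations by parts in one variable. It uses no unique continuation theorem and no local analysis of solutions. It also doubles the exponent for $d=2,3$ and needs only a uniformly local bound on the potential. In an independent final section we give a short proof of Klein and Tsang's local decomposition theorem.

## 1. Introduction

Let $V$ be a real potential on $\mathbb R^d$. For an open cube $\Lambda=\Lambda_L(x)$ with side $L$ and center $x$, let $H_\Lambda=-\Delta+V$ on $L^2(\Lambda)$, with Dirichlet boundary condition. The finite volume density of states and the density of states outer measure are

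$$
\eta_\Lambda(I)=L^{-d}\operatorname{tr}\chi_I(H_\Lambda),\qquad 
\eta^*(I)=\limsup_{L\to\infty}\ \sup_{x\in\mathbb R^d}\eta_{\Lambda_L(x)}(I).
$$

### Known results

Craig and Simon [6, 7] proved log-Hölder continuity of the integrated density of states for ergodic operators on $\mathbb R$ and on $\mathbb Z^d$. For every bounded potential and $d=1,2,3$, Bourgain and Klein [5] proved

$$
\eta^*([E,E+\varepsilon])\le C\,\bigl(\log\tfrac1\varepsilon\bigr)^{-\kappa}\qquad (E\le E_0,\ \ 0<\varepsilon\le\tfrac12), \tag{1}
$$

with $\kappa=1,\frac14,\frac18$ respectively. Klein and Tsang extended this to singular potentials.

**Theorem** (Klein–Tsang [12, Theorem 1.3]). *The bound (1) holds, with $C=C(d,p,V,E_0)$ and $\kappa=\kappa_d$, in the following cases.*

* *$d=1$ and $\sup_x\int_{|x-y|\le1}|V(y)|\,dy<\infty$. Here $\kappa_1=1$.*
* *$V\in L^\infty(\mathbb R^d)+L^p(\mathbb R^d)$, with $d=2$, $p>2$ or $d=3$, $p>6$. Here $\kappa_d=\frac{(4-d)p-2d}{8p-4d}$.*

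To my knowledge these are the best published bounds in this generality, and for $d=2,3$ the method of [5, 12] is the only known one. It has four components:

1. a quantitative approximation of solutions by harmonic polynomials;
2. an extension of this to approximate solutions;
3. $L^\infty$ bounds and a trace argument, which select an approximate eigenfunction with substantial mass in a unit cube;
4. a quantitative unique continuation principle [4, 13], which rests on a radial Carleman estimate.

### What is new

The proof below uses none of these four components, and it gives a stronger result. Write
$$\|V\|_{p,\mathrm u}=\sup_{x\in\mathbb R^d}\|V\|_{L^p(\Lambda_1(x))}.$$

**Theorem 1.** *Suppose that $d=p=1$, or $d=2$ and $2<p\le\infty$, or $d=3$ and $6<p\le\infty$. Put*
$$
a=0\ \ (d=1),\qquad a=\frac1{3-2d/p}\ \ (d=2,3),\qquad \gamma=1-(d-1)a>0 .
$$
*Let $V$ be real with $\|V\|_{p,\mathrm u}\le K$, and let $E_0\in\mathbb R$. There is $C=C(d,p,K,E_0)$ such that, for every cube $\Lambda$ of side $L>0$, every $E\le E_0$ and every $0<\varepsilon\le\frac12$,*
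$$
\eta_\Lambda([E,E+\varepsilon])\le C\Bigl(L^{-\gamma}+\bigl(\log\tfrac1\varepsilon\bigr)^{-\gamma/(1+a)}\Bigr). \tag{2}
$$

The potentials of Klein and Tsang satisfy the hypothesis. The exponent $\gamma/(1+a)$ equals $1$ for $d=1$, while for $d=2,3$

$$
\gamma=\frac{(4-d)p-2d}{3p-2d},\qquad \frac{\gamma}{1+a}=\frac{(4-d)p-2d}{4p-2d}=2\kappa_d .
$$

Letting $L\to\infty$ therefore gives their theorem, with twice the exponent for $d=2,3$. The bound (2) also contains their finite volume results [12, Theorems 3.1 and 3.4], whose hypothesis on $L$ says that $L^{-\gamma}\le C(\log\frac1\varepsilon)^{-\kappa_d}$.

Section 2 contains the whole proof of Theorem 1. A few more lines, in Section 3, give the following.

**Corollary 2.** *Let $d=2,3$ and let $V\in L^\infty(\mathbb R^d)+L^p(\mathbb R^d)$ be real, with $d<p<\infty$. Then (1) holds with $\kappa=\frac12$ for $d=2$ and $\kappa=\frac14$ for $d=3$.*

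The local results of [12] (Theorem 1.1 and Corollary 1.2 there) are no longer needed for the density of states. They are of independent interest, so we give short proofs in Section 4.

### The idea and its sources

We cut the cube by parallel hyperplanes a distance $R$ apart. On each hyperplane we require the Cauchy data of the *low* transverse Fourier modes to vanish. This imposes few conditions per unit volume. We then use a periodic weight that depends on one variable and is convex between the hyperplanes. Convexity controls the low modes, and the corners of the weight contribute nothing because those modes vanish there. The high modes obey an energy estimate that only needs the weight to be Lipschitz.

Bounding the density of states by counting vanishing conditions comes from [7, 8, 5]. Our case $d=1$ is the Gronwall argument of [5, 12], run in $L^2$. Convex one-variable Carleman weights appear in Meshkov [14] and Elton [9], and Elton also splits the transverse spectrum into low and high parts. The energy estimate is of Agmon type [1]. The new step is to combine these into one global inequality, with a bounded weight, on a subspace of small codimension.

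## 2. Proof of Theorem 1

We translate so that $\Lambda=(0,L)^d$. Unlabelled norms are $L^2$ norms, and functions in $H^1_0(\Lambda)$ are extended by zero. Constants in this section depend only on $d,p,K,E_0$.

### 2.1. Standard preliminaries

Let $d=2,3$ and $\theta=d/p<1$. On a unit cube $Q$, the Hölder and Gagliardo–Nirenberg inequalities give, with $\frac1q=\frac12-\frac1p$,
$$
\|Wv\|_{L^2(Q)}\le\|W\|_{L^p(Q)}\|v\|_{L^q(Q)}\le C\|W\|_{p,\mathrm u}\|v\|_{L^2(Q)}^{1-\theta}\|v\|_{H^1(Q)}^{\theta}.
$$
Square, sum over a tiling by unit cubes, and apply Hölder's inequality to the sum. This gives
$$
\|Wv\|\le C\|W\|_{p,\mathrm u}\|v\|^{1-\theta}\|v\|_{H^1}^{\theta},\qquad v\in H^1(\mathbb R^d). \tag{3}
$$
In particular $\int|V||v|^2\le C\|v\|\|v\|_{H^1}$. This last bound also holds for $d=1$, because $\|v\|_{L^\infty(Q)}^2\le C\|v\|_{L^2(Q)}\|v\|_{H^1(Q)}$ on unit intervals.

Hence $H_\Lambda$ is defined by its quadratic form on $H_0^1(\Lambda)$, and $H_\Lambda\ge-\frac12\Delta-C_0$. The Dirichlet Laplacian has at most $(sL/\pi)^d$ eigenvalues in $[0,s^2]$. By the min-max principle,
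$$
\eta_\Lambda((-\infty,E_0+1])\le C. \tag{4}
$$
We may assume $-C_0-1\le E\le E_0$, since for smaller $E$ the left side of (2) is zero. Then $W=V-E$ satisfies $\|W\|_{p,\mathrm u}\le C$.

### 2.2. An inequality in one variable

Let $L=nR$ with $n\in\mathbb N$ and $R\ge1$, and let $\lambda\ge1$. Call $0,R,\dots,nR$ the *nodes*. Let $\varphi$ be the even, $2R$-periodic function with
$$
\varphi(t)=\lambda t+\frac{\lambda t^2}{2R}\qquad(0\le t\le R).
$$
It is Lipschitz, $0\le\varphi\le2\lambda R$, and between the nodes
$$
\lambda\le|\varphi'|\le2\lambda,\qquad \varphi''=\lambda/R .
$$
Write $\|f\|_\varphi=\|e^\varphi f\|$.

**Lemma 3.** *Let $\mu\ge0$ and $f\in H^2(0,L)\cap H^1_0(0,L)$. If $\mu<4\lambda$, assume also that $f=f'=0$ at every node. Then*
$$
\lambda^2\|f\|_\varphi^2\ \le\ \|f'\|_\varphi^2+\mu^2\|f\|_\varphi^2\ \le\ \frac R\lambda\,\|f''-\mu^2f\|_\varphi^2 .
$$

*Proof.* Let $S$ be the middle expression, and let $g=f''-\mu^2f$.

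*Case $\mu\ge4\lambda$.* The first inequality is clear. Integrating by parts and using $2|\varphi'|\le\mu$, we get
$$
-\operatorname{Re}\int e^{2\varphi}g\bar f
=S+2\operatorname{Re}\int e^{2\varphi}\varphi'f'\bar f
\ge S-\mu\|f'\|_\varphi\|f\|_\varphi\ge\frac S2 .
$$
The left side is at most $\|g\|_\varphi S^{1/2}/\mu$. Hence $S\le4\mu^{-2}\|g\|_\varphi^2\le(R/\lambda)\|g\|_\varphi^2$.

*Case $\mu<4\lambda$.* Let $h\in H^1(0,L)$ vanish at the nodes, let $m\in\mathbb R$, and put $z=e^\varphi h$. Then $e^\varphi(h'-mh)=z'-(\varphi'+m)z$. Expand the square, and integrate the cross term $-(\varphi'+m)(|z|^2)'$ by parts between consecutive nodes. There are no boundary terms, so
$$
\|h'-mh\|_\varphi^2=\|z'\|^2+\|(\varphi'+m)h\|_\varphi^2+\frac\lambda R\|h\|_\varphi^2 . \tag{5}
$$
Taking $h=f$ and $m=0$ gives $\|f'\|_\varphi\ge\lambda\|f\|_\varphi$, and hence the first inequality. Taking $h=f'\pm\mu f$ and $m=\pm\mu$, so that $h'-mh=g$, gives
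$$
\|g\|_\varphi^2\ge\frac\lambda R\|f'\pm\mu f\|_\varphi^2 .
$$
The average over the two signs is the second inequality. ∎

### 2.3. A lower bound on a subspace of small codimension

**Proposition 4.** *There is a constant $C_*>0$ with the following property. If $L=nR$ with $n\in\mathbb N$ and $R\ge1$, then the domain $D(H_\Lambda)$ has a subspace $X$ of codimension at most $CL^dR^{-\gamma}$ such that*
$$
\|u\|\le e^{C_*R^{1+a}}\|(H_\Lambda-E)u\|\qquad(u\in X).
$$

*Proof for $d=2,3$.* Put $\lambda=AR^a$, where the constant $A\ge1$ is chosen below. Write $x=(t,y)\in(0,L)\times(0,L)^{d-1}$, and regard $\varphi(t)$ as a function on $\Lambda$. Let $e_k(y)$, $k\in\{1,2,\dots\}^{d-1}$, be the orthonormal sine basis, so that $-\Delta_ye_k=\mu_k^2e_k$ with $\mu_k=\pi|k|/L$.

If $u\in D(H_\Lambda)$, then $Vu\in L^2$ by (3), so $u$ is in the domain of the Dirichlet Laplacian. Its sine series therefore gives
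$$
u=\sum_ku_k(t)e_k(y),\qquad \Delta u=\sum_k(u_k''-\mu_k^2u_k)e_k,\qquad u_k\in H^2\cap H^1_0(0,L).
$$
Define $X$ by the conditions
$$
u_k=u_k'=0\ \text{ at every node, for every $k$ with }\mu_k<4\lambda .
$$
There are at most $(4\lambda L/\pi)^{d-1}$ such $k$. Each contributes $2n$ conditions, since $u_k(0)=u_k(L)=0$ already. So
$$
\operatorname{codim}X\le\frac{2L}R\Bigl(\frac{4\lambda L}\pi\Bigr)^{d-1}=2\Bigl(\frac{4A}{\pi}\Bigr)^{d-1}L^dR^{-\gamma}.
$$

Let $u\in X$ and $G=\|\nabla u\|_\varphi$. Apply Lemma 3 to each $u_k$ and sum over $k$. Since $\varphi$ depends only on $t$, Parseval's identity in $y$ gives
$$
\lambda\|u\|_\varphi\le G\le(R/\lambda)^{1/2}\|\Delta u\|_\varphi . \tag{6}
$$
The function $v=e^\varphi u\in H_0^1(\Lambda)$ thus satisfies
$$
\|v\|\le G/\lambda,\qquad \|v\|_{H^1}\le G+(2\lambda+1)\|v\|\le4G .
$$
By (3), (6) and the identity $\lambda^{3-2\theta}=A^{3-2\theta}R$,
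$$
\|Wu\|_\varphi=\|Wv\|\le C_1\lambda^{\theta-1}G\le C_1A^{\theta-3/2}\|\Delta u\|_\varphi , \tag{7}
$$
where $C_1$ does not depend on $A$. Fix $A$ so that $C_1A^{\theta-3/2}\le\frac12$. Then $\|\Delta u\|_\varphi\le2\|(H_\Lambda-E)u\|_\varphi$. Finally, (6) and $\lambda^3\ge R$ give
$$
\|u\|\le\|u\|_\varphi\le\|\Delta u\|_\varphi\le2e^{2\lambda R}\|(H_\Lambda-E)u\| .
$$
This is the claim with $C_*=3A$.

*Proof for $d=1$.* Let $u\in D(H_\Lambda)$ and $g=(H_\Lambda-E)u$. Then $u''=Wu-g\in L^1(0,L)$, so $u\in C^1[0,L]$. Define $X$ by the $2L/R$ conditions $u(jR)=u'(jR)=0$, $0\le j<n$. For $u\in X$ and $t\in I=[jR,(j+1)R]$, the function $F=|u|+|u'|$ satisfies
$$
F(t)\le\|g\|_{L^1(I)}+\int_{jR}^t(1+|W|)F .
$$
Gronwall's inequality gives $F\le e^{CR}\|g\|_{L^1(I)}$ on $I$. Hence $\|u\|_{L^2(I)}\le Re^{CR}\|g\|_{L^2(I)}$. Square and sum over $j$. ∎

### 2.4. Conclusion

Put
$$
\ell=\min\Bigl\{L,\ \Bigl(\frac{\log(1/\varepsilon)}{2C_*}\Bigr)^{1/(1+a)}\Bigr\}.
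$$
It suffices to show that $\eta_\Lambda([E,E+\varepsilon])\le C\ell^{-\gamma}$. For $\ell<2$ this follows from (4).

For $\ell\ge2$, take $R=L/\lceil L/\ell\rceil\in[\ell/2,\ell]$. Let $X$ be as in Proposition 4, and let $P=\chi_{[E,E+\varepsilon]}(H_\Lambda)$. Every $u\in X\cap\operatorname{Ran}P$ satisfies
$$
\|u\|\le\varepsilon^{-1/2}\|(H_\Lambda-E)u\|\le\varepsilon^{1/2}\|u\|,
$$
so $u=0$. Therefore $\operatorname{tr}P\le\operatorname{codim}X\le CL^d\ell^{-\gamma}$. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

Write $V=V_1+V_2$ with $V_1\in L^\infty$ and $V_2\in L^p$. Section 2.1 applies, since it needs only $p>d$.

Multiplication by $V_2$ is compact from $H^1(\mathbb R^d)$ to $L^2(\mathbb R^d)$. For bounded, compactly supported $V_2$ this is Rellich's theorem, and the general case follows from (3) by approximation in $L^p$. So there is a subspace $Z\subset H^1(\mathbb R^d)$ of finite codimension $m(\varepsilon)$ on which $\|V_2v\|\le\varepsilon\|v\|_{H^1}$.

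Repeat Sections 2.3 and 2.4 with $\theta=0$, $a=\frac13$ and $\gamma=\frac{4-d}3$, adding the condition $e^\varphi u\in Z$ to the definition of $X$. As long as $\lambda\le1/\varepsilon$, we have
$$
\|Wv\|\le\|V_1-E\|_\infty\|v\|+\varepsilon\|v\|_{H^1}\le\bigl(\|V_1-E\|_\infty+4\bigr)\,G/\lambda .
$$
This gives (7) with $\theta=0$, and with $C_1$ independent of $\varepsilon$. The choice of $R$ in Section 2.4 does ensure $\lambda\le AR^{1+a}\le\log\frac1\varepsilon\le\frac1\varepsilon$. We obtain
$$
\eta_\Lambda([E,E+\varepsilon])\le C\Bigl(L^{-(4-d)/3}+\bigl(\log\tfrac1\varepsilon\bigr)^{-(4-d)/4}\Bigr)+m(\varepsilon)L^{-d}.
$$
Since $m(\varepsilon)$ does not depend on $\Lambda$, the corollary follows on letting $L\to\infty$. ∎

## 4. The local decomposition theorem

This section is independent of the previous ones. Let $d\ge2$, $d<p<\infty$, $B_r=B(0,r)$ and $W\in L^p(B_{3r})$. Let $\mathcal E_N$ be the space of weak solutions $u\in H^1(B_{3r})$ of $\Delta u=Wu$ such that $u(x)=O(|x|^N)$ as $x\to0$. Let $\mathcal H_m$ be the space of homogeneous harmonic polynomials of degree $m$, and put
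$$D_N=\sum_{m\le N}\dim\mathcal H_m=O(N^{d-1}).$$

Constants $C$ now depend only on $d$, $p$ and an upper bound for $r^{2-d/p}\|W\|_p$. We use two textbook facts.

**(a)** Solutions $u\in H^1(B_{3r})$ are continuous, and $\sup_{B_r}|u|\le Cr^{-d/2}\|u\|_{L^2(B_{3r})}$ [10, Chapter 4].

**(b)** A bounded harmonic function $g$ on $B_\rho$ has an expansion $g=\sum_mg^{(m)}$ there, with $g^{(m)}\in\mathcal H_m$. For all $x\in\mathbb R^d$,
$$|g^{(m)}(x)|\le(\dim\mathcal H_m)^{1/2}\,(|x|/\rho)^m\sup_{B_\rho}|g|$$
[2, Chapter 5].

**Theorem 5.** *For each $N\ge0$ there is a linear map $Y_N:\mathcal E_N\to\mathcal H_N$ such that*
$$
|u(x)-Y_Nu(x)|\le C^{N+2}\,2^{N(N+1)}\,(|x|/r)^{N+1}\,r^{-d/2}\|u\|_{L^2(B_{3r})}\qquad(x\in B_r).
$$
*Consequently $\ker Y_N=\mathcal E_{N+1}$. Thus $\mathcal E_{N+1}$ has codimension at most $\dim\mathcal H_N$ in $\mathcal E_N$, and at most $D_N$ in $\mathcal E_0$.*

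This contains [12, Theorem 1.1], which has the larger factor $(16/3)^{(N+1)(N+2)/2}((N+1)!)^{d-2}$ in place of $2^{N(N+1)}$. Such decompositions go back to Bers [3] and Hartman–Wintner [11]. As in [5, 12], we subtract Taylor polynomials from a Newtonian potential. Splitting the source dyadically lets a single estimate replace the kernel expansions and case analysis used there.

*Proof.* By scaling, take $r=1$. Let $Tg$ denote the Taylor polynomial of $g$ at $0$ of degree $N$.

*Step 1.* Let $0<\rho\le1$. Suppose that $|g(x)|\le b(\rho+|x|)$ on $B_1$ and that $g$ is harmonic on $B_\rho$. We claim that
$$
|g(x)-Tg(x)|\le Cb\,(2/\rho)^N|x|^{N+1}\qquad(x\in B_1). \tag{8}
$$
Put $s=2|x|/\rho$. Since $\dim\mathcal H_m$ grows polynomially, (b) gives $|g^{(m)}(x)|\le Cb\rho\,(3s/4)^m$. If $s\le1$, sum this over $m>N$. If $s>1$, sum it over $m\le N$ and add $|g(x)|\le2b\rho s$. In both cases $|g-Tg|\le Cb\rho s^{N+1}$, which is (8).

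*Step 2.* Suppose that a solution satisfies $|u(x)|\le M|x|^N$ on $B_1$. Let $\Gamma$ be the fundamental solution of $\Delta$, and put $\rho_j=2^{-j}$ and $\sigma=1-d/p>0$. For $j\ge1$ define
$$
f_j=Wu\,\mathbf 1_{\{\rho_j\le|x|<2\rho_j\}},\qquad g_j=\Gamma*f_j-(\Gamma*f_j)(0).
$$
Then $g_j$ is harmonic on $B_{\rho_j}$. Since $|\nabla\Gamma(x)|=C|x|^{1-d}$ and $p>d$, Hölder's inequality gives $\|\nabla g_j\|_\infty\le C\rho_j^\sigma\|f_j\|_p$. Hence
$$
|g_j(x)|\le CM(2\rho_j)^N\rho_j^\sigma\,|x| .
$$
So $\sum_{j\ge1}g_j$ converges uniformly on $B_1$. The function $g_0=u-\sum_{j\ge1}g_j$ is harmonic on $B_1$ by Weyl's lemma, and $|g_0|\le CM$. Now (8) gives, for every $j\ge0$,
$$
|g_j(x)-Tg_j(x)|\le C4^NM\rho_j^\sigma|x|^{N+1}\qquad(x\in B_1).
$$
Summing over $j$, we see that $Y=\sum_{j\ge0}Tg_j$ converges uniformly on $B_1$ to a harmonic polynomial of degree at most $N$, and that
$$
|u(x)-Y(x)|\le C4^NM|x|^{N+1}\qquad(x\in B_1). \tag{9}
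$$
Since $u=O(|x|^N)$, we have $Y\in\mathcal H_N$. It is the only element of $\mathcal H_N$ with $u-Y=O(|x|^{N+1})$. Therefore $Y_Nu:=Y$ is linear in $u$, and it vanishes exactly when $u\in\mathcal E_{N+1}$.

*Step 3.* Every $u\in\mathcal E_N$ satisfies the hypothesis of Step 2 with $M=C^{N+1}2^{N(N-1)}\|u\|_{L^2(B_3)}$. For $N=0$ this is (a), and (9) with $Y=0$ is the induction step. Inserting this $M$ in (9) proves the theorem. ∎

**Corollary 6** ([12, Corollary 1.2]). *Let $\Omega\supset B_{r_0}$ be open and $W\in L^p(B_{r_0})$. Let $\mathcal F\subset H^1(\Omega)$ be a linear space on which*
$$\|(-\Delta+W)\psi\|_{L^\infty(B_{r_0})}\le C_{\mathcal F}\|\psi\|_{L^2(\Omega)}.$$
*Put $r=\min\{r_0/3,c\}$, where $c=c(d,p,\|W\|_p)>0$ is small enough. For each $N\ge1$ there is a subspace of $\mathcal F$ of codimension at most $D_N$ on which*
$$
|\psi(x)|\le\bigl(C_r^{N^2}|x|^{N+1}+C_{\mathcal F}\bigr)\|\psi\|_{L^2(\Omega)}\qquad(x\in B_r),
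$$
*where $C_r$ depends only on $d,p,\|W\|_p$ and $r$.*

*Proof.* Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ on $B_{3r}$. Hölder's inequality and scaling give $\|\mathcal Gf\|_\infty\le Cr^{2-d/p}\|f\|_p$. So for small $c\le1$, the operator $\mathcal GW$ has norm at most $\frac12$ on $L^\infty(B_{3r})$.

Put $\zeta=(-\Delta+W)\psi$ and $w=(1+\mathcal GW)^{-1}\mathcal G\zeta$. Then $w=\mathcal G(\zeta-Ww)\in H_0^1(B_{3r})$ and $\|w\|_\infty\le Cr^2\|\zeta\|_\infty$. The function $u=\psi-w$ lies in $\mathcal E_0$ and depends linearly on $\psi$.

Requiring $u\in\mathcal E_{N+1}$ imposes at most $D_N$ conditions. For such $u$ and $x\in B_r$, put $\tau=C^{N+2}2^{N(N+1)}(|x|/r)^{N+1}$. Theorem 5 and (a) give
$$
|\psi(x)|\le\min\{\tau,C\}\,r^{-d/2}\|u\|_{L^2(B_{3r})}+\|w\|_\infty
\le\tau r^{-d/2}\|\psi\|_{L^2(\Omega)}+C'r^2\|\zeta\|_\infty ,
$$
where $C'$ depends only on $d,p,\|W\|_p$. Take $c$ so small that $C'c^2\le1$. ∎

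## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
2. S. Axler, P. Bourdon and W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.
3. L. Bers, Local behavior of solutions of general linear elliptic equations, *Comm. Pure Appl. Math.* 8 (1955), 473–496.
4. J. Bourgain and C. Kenig, On localization in the continuous Anderson–Bernoulli model in higher dimension, *Invent. Math.* 161 (2005), 389–426.
5. J. Bourgain and A. Klein, Bounds on the density of states for Schrödinger operators, *Invent. Math.* 194 (2013), 41–72; arXiv:1112.1716.
6. W. Craig and B. Simon, Subharmonicity of the Lyaponov index, *Duke Math. J.* 50 (1983), 551–560.
7. W. Craig and B. Simon, Log Hölder continuity of the integrated density of states for stochastic Jacobi matrices, *Comm. Math. Phys.* 90 (1983), 207–218.
8. F. Delyon and B. Souillard, Remark on the continuity of the density of states of ergodic finite difference operators, *Comm. Math. Phys.* 94 (1984), 289–291.
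9. D. M. Elton, Decay rates at infinity for solutions to periodic Schrödinger equations, *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020), 1113–1126; arXiv:1703.06194.
10. Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., Courant Lecture Notes 1, AMS, 2011.
11. P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations III, *Amer. J. Math.* 77 (1955), 453–474.
12. A. Klein and C. S. S. Tsang, Local behavior of solutions of the stationary Schrödinger equation with singular potentials and bounds on the density of states of Schrödinger operators, arXiv:1408.7111.
13. A. Klein and C. S. S. Tsang, Quantitative unique continuation principle for Schrödinger operators with singular potentials, *Proc. Amer. Math. Soc.* 144 (2016), 665–679.
14. V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, *Math. USSR-Sb.* 72 (1992), 343–361.
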